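\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{announce}[2]{\renewcommand{\repname}{#1~\ref{#2}}\begin{repinner}}{\end{repinner}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sym}{\mathbb{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}

\title{A short proof of convergence for the rectangular finite $R$-transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of Gribinski's theorem that the rectangular finite $R$-transform converges to the rectangular free $R$-transform, both coefficientwise and pointwise near zero. The finite transform satisfies the same equation as the free one, except for a derivative that carries a factor $1/d$. Its coefficients are averages of powers of numbers that stay bounded as the degree $d$ grows. The theorem follows from these two facts, with uniform convergence on an explicit complex disc, and with measures and aspect ratios that may vary with $d$.
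\end{abstract}

\section{Introduction}

Finite free probability, which originates in the work of Marcus, Spielman and Srivastava \cite{MSS}, replaces the convolutions of free probability by operations on polynomials of a fixed degree. Marcus \cite{M} attached a finite $R$-transform to the additive operation, and Arizmendi and Perales \cite{AP} proved combinatorially that its coefficients tend to the free cumulants. For singular values of rectangular matrices, the free theory is due to Benaych-Georges \cite{BG} and the polynomial convolution to Gribinski and Marcus \cite{GM}. Gribinski \cite{G} then constructed the transform that linearizes this convolution. His main theorem \cite[Theorem~6.1]{G} says that it converges to the transform of Benaych-Georges, coefficientwise and also pointwise near zero.

The argument in \cite{G} goes through a bivariate Legendre transform, its approximation by $L_q$-norms, an auxiliary $R$-transform and a tail estimate. Cuenca \cite{C} gave a second proof of the coefficientwise statement. He derives moment-cumulant formulas in terms of operators, \L{}ukasiewicz paths and set partitions, and describes the limit by noncrossing partitions. In the hermitian setting, Arizmendi and Fujie \cite{AF} used Laplace's method to prove convergence of the untruncated transform on a real interval, with a rate. Our aim is to prove both halves of Gribinski's theorem with no partitions, paths or asymptotics of integrals. Only definitions are taken from earlier papers, and the two classical lemmas we need are proved in full.

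\subsection{The free and finite rectangular transforms}

\begin{defn}[from \cite{BG}, in the form of {\cite[Section~2]{BG2}}]
Let $\mu$ be a compactly supported symmetric probability measure on $\mathbb{R}$ and let $\lambda\in[0,1]$. Put
\[
M_\mu(s):=\sum_{k\geq1}s^k\int t^{2k}\,d\mu(t),
\qquad
H^\lambda_\mu(s):=s\big(1+M_\mu(s)\big)\big(1+\lambda M_\mu(s)\big).
\]
Let $U^\lambda$ be the compositional inverse at $0$ of $u\mapsto(1+u)(1+\lambda u)-1$. The \emph{rectangular $R$-transform} of $\mu$ is the power series
\[
\RR^\lambda_\mu(s):=U^\lambda\Big(\frac{s}{[H^\lambda_\mu]^{-1}(s)}-1\Big),
\]
where $[H^\lambda_\mu]^{-1}$ is again a compositional inverse.
\end{defn}

In \cite{G}, $H^\lambda_\mu$ is written in terms of the Cauchy transform $\mathcal{G}_\mu$. The two expressions agree because $\mathcal{G}_\mu(1/\sqrt s)=\sqrt s\,(1+M_\mu(s))$. Substituting $H^\lambda_\mu(s)$ for $s$ in the definition gives
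\begin{equation}\label{eq:free}
M_\mu=\RR^\lambda_\mu\big(H^\lambda_\mu\big).
\end{equation}

On the finite side, take integers $m\geq d\geq1$ and a polynomial
\[
p(x)=\prod_{j=1}^d(x-r_j)=\sum_{i=0}^d(-1)^ip_ix^{d-i},\qquad r_j\geq0 .
\]
Write $\Sym p(x):=p(x^2)$, and let $\mu_{\Sym p}$ be the uniform measure on its $2d$ roots $\pm\sqrt{r_j}$. Define a linear map $B_n$ on polynomials of degree at most $n$ by
\[
B_ns^i:=\frac{n^i(n-i)!}{n!}\,s^i\qquad(0\leq i\leq n),
\]
and set
\[
P(s):=\prod_{j=1}^d(1-r_js),\qquad Q:=B_mB_dP.
\]

\begin{defn}[from {\cite[Definition~3.7]{G}}]\label{def:finite}
For $\lambda=d/m$, the \emph{rectangular finite $R$-transform} of $p$ is the polynomial $\RR^{d,\lambda}_{\Sym p}(s)=\sum_{k=1}^d\kappa_k^{(d)}s^k$ such that
\[
\RR^{d,\lambda}_{\Sym p}(s)\equiv-\frac sd\,\frac{Q'(s)}{Q(s)}\mod[s^{d+1}].
\]
\end{defn}

\begin{rmk}
In \cite{G} the place of $Q(s)$ is taken by $\mathbb{E}[e^{-Tsmd}]$, for a random variable $T$ with moments $\mathbb{E}[T^i]=i!\,\frac{(m-i)!}{m!}\frac{(d-i)!}{d!}\,p_i$, $0\leq i\leq d$. That series is congruent to $Q(s)$ modulo $s^{d+1}$, so the transform is the same.
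\end{rmk}

\subsection{Results and plan of the proof}

\subsubsection{An exact equation in finite degree}
Section~\ref{sec:equation} shows that \eqref{eq:free} holds for the finite transform once the series $H^\lambda_\mu$ is replaced by an operator.

\begin{announce}{Proposition}{prop:equation}
Let $\lambda=d/m$, $M=M_{\mu_{\Sym p}}$, $\theta=-\frac sd\partial_s$ and $\DD=s(1+M+\theta)(1+\lambda M+\lambda\theta)$. Then $M=\RR^{d,\lambda}_{\Sym p}(\DD)\{1\}$.
\end{announce}

\subsubsection{A bound that does not depend on the dimensions}
Section~\ref{sec:bound} keeps the zeros of $Q$ away from the origin, which controls all the coefficients at once.

\begin{announce}{Proposition}{prop:bound}
If the roots of $p$ lie in $[0,L]$, with $L>0$, then $|\kappa^{(d)}_k|\leq(16L)^k$ for $1\leq k\leq d$.
\end{announce}

\subsubsection{Passing to the limit}
Section~\ref{sec:convergence} combines the two propositions.

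\begin{announce}{Theorem}{thm:main}
Let $p$ and $m$ depend on $d$, with all roots in a fixed interval $[0,L]$, $L>0$. If $d/m\to\lambda$ and $\mu_{\Sym p}\to\mu$ weakly as $d\to\infty$, then $\RR^{d,d/m}_{\Sym p}\to\RR^\lambda_\mu$ coefficientwise, and uniformly on compact subsets of the complex disc $|s|<1/(16L)$.
\end{announce}

Theorem~6.1 of \cite{G} is the case in which $\mu_{\Sym p}$ and $d/m$ do not change with $d$.

\section{A functional equation for the finite $R$-transform}\label{sec:equation}

In this section $p$, $m$ and $d$ are fixed, $\lambda=d/m$ and $M=M_{\mu_{\Sym p}}$. Operators act on formal power series in $s$, and a series is identified with the operator of multiplication by it.

\begin{defn}[Operator version of $H$]
We put
\[
\theta:=-\frac sd\,\partial_s
\qquad\text{and}\qquad
\DD:=s\,(1+M+\theta)(1+\lambda M+\lambda\theta).
\]
\end{defn}

\begin{prop}[Finite functional equation]\label{prop:equation}
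We have $M=\RR^{d,\lambda}_{\Sym p}(\DD)\{1\}$, that is,
\begin{equation}\label{eq:finite}
M=\sum_{k=1}^d\kappa^{(d)}_k\,\DD^k\{1\}.
\end{equation}
\end{prop}

\begin{proof}
Let $W$ be the operator that multiplies the coefficient of $s^i$ by
\[
w_i:=\prod_{j=0}^{i-1}\Big(1-\frac jd\Big)\Big(1-\frac jm\Big).
\]
In degrees $i\leq d$ it undoes $B_mB_d$, so $WQ=P$. For $i>d$ we have $w_i=0$, so $W$ annihilates the multiples of $s^{d+1}$. Since $\theta s^i=-\frac id s^i$ and $w_{i+1}=(1-\frac id)(1-\frac im)w_i$, we have the operator identities
\[
W\theta=\theta W,\qquad Ws=s(1+\theta)(1+\lambda\theta)W.
\]
Definition~\ref{def:finite} says that $\theta Q\equiv\sum_{k=1}^d\kappa^{(d)}_ks^kQ$ modulo $s^{d+1}$. Applying $W$ turns this congruence into the equality
\begin{equation}\label{eq:P}
\theta P=\sum_{k=1}^d\kappa^{(d)}_k\big[s(1+\theta)(1+\lambda\theta)\big]^k\{P\}.
\end{equation}
Next,
\[
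\frac{\theta P}{P}=\frac1d\sum_{j=1}^d\frac{r_js}{1-r_js}=M,
\]
so the product rule gives $\theta\{Pf\}=P\,(M+\theta)\{f\}$ for every series $f$. Hence
\[
s(1+\theta)(1+\lambda\theta)\{Pf\}=P\,\DD\{f\},
\]
and dividing \eqref{eq:P} by $P$ yields \eqref{eq:finite}.
\end{proof}

\begin{rmk}
The closest earlier identity is the operator formula of Xu \cite{X}, a rectangular counterpart of one in \cite{BCG}, which Cuenca \cite[Main Result~I]{C} reproved by manipulating power series. There the operator is built from the cumulants and produces one moment at a time. Here it is built from the moments. This makes \eqref{eq:finite} linear in the $\kappa_k^{(d)}$ and lets us compare it directly with \eqref{eq:free}.
\end{rmk}

\section{From a zero-free disc to a bound on the coefficients}\label{sec:bound}

\subsection{Two classical lemmas}

The first lemma is the Grace--Walsh--Szeg\H{o} theorem for a disc. We give the usual proof, by Laguerre's polar derivative.

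\begin{lemma}[Grace--Walsh--Szeg\H{o}, see {\cite[Chapter~3]{RS}}]\label{lem:GWS}
Let $\Phi(z_1,\dots,z_n)$ be a symmetric polynomial of degree at most one in each variable, and let $\rho>0$. If $\Phi(z,\dots,z)\neq0$ for all $|z|<\rho$, then $\Phi(z_1,\dots,z_n)\neq0$ whenever $|z_1|,\dots,|z_n|<\rho$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Factor
\[
\phi(z):=\Phi(z,\dots,z)=\phi(0)\prod_{j=1}^n(1-u_jz),\qquad|u_j|\leq1/\rho,
\]
where some $u_j$ may be zero. By symmetry, each first partial derivative of $\Phi$ equals $\phi'(z)/n$ at $(z,\dots,z)$. So for $|a|,|z|<\rho$,
\[
\Phi(z,\dots,z,a)=\phi(z)+\frac{a-z}{n}\,\phi'(z)=\phi(z)\cdot\frac1n\sum_{j=1}^n\frac{1-u_ja}{1-u_jz}.
\]
The map $u\mapsto(1-ua)/(1-uz)$ is constant or M\"obius, and it has neither a zero nor a pole in the disc $|u|\leq1/\rho$. The image of that disc is therefore a point or a disc, and does not contain $0$. By convexity the average above is nonzero. The induction hypothesis now applies to $\Phi(z_1,\dots,z_{n-1},a)$, for each $|a|<\rho$.
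\end{proof}

The second lemma is a crude form of Szeg\H{o}'s results \cite{Sz2} on the partial sums of the exponential series.

\begin{lemma}[Truncated exponential]\label{lem:exp}
The polynomial $E_n(z):=\sum_{i=0}^nz^i/i!$ has no zero in $|z|<n/4$.
\end{lemma}

\begin{proof}
Let $|z|<n/4$ and $N=n+1$. Integrate $(e^{-t}E_n(t))'=-e^{-t}t^n/n!$ along the segment from $0$ to $z$. Using $N!\geq(N/e)^N$ and $e^{5/4}<4$, we get
\[
|1-e^{-z}E_n(z)|\leq e^{|z|}\,\frac{|z|^N}{N!}\leq\Big(\frac{e^{5/4}}{4}\Big)^N<1 .\qedhere
\]
\end{proof}

\subsection{Locating the zeros of $Q$}

\begin{lemma}\label{lem:B}
Let $f$ be a polynomial of degree at most $n$ with $f(0)=1$ and no zero in $|s|<\rho$. Then $B_nf$ has no zero in $|s|<\rho/4$.
\end{lemma}

\begin{proof}
Write $f(s)=\prod_{j=1}^n(1+v_js)$ with $|v_j|\leq1/\rho$. Let $e_i$ be the elementary symmetric polynomials in $n$ variables, and put $\Phi:=\sum_{i=0}^n\frac{(n-i)!}{n!}\,e_i$. Then
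\[
\Phi(z,\dots,z)=E_n(z)\qquad\text{and}\qquad(B_nf)(s)=\Phi(nv_1s,\dots,nv_ns).
\]
If $|s|<\rho/4$, then $|nv_js|<n/4$ for all $j$, and Lemmas~\ref{lem:GWS} and~\ref{lem:exp} give $(B_nf)(s)\neq0$.
\end{proof}

\begin{prop}[Uniform bound]\label{prop:bound}
If the roots of $p$ lie in $[0,L]$, with $L>0$, then $|\kappa^{(d)}_k|\leq(16L)^k$ for $1\leq k\leq d$.
\end{prop}

\begin{proof}
The polynomial $P$ has no zero in $|s|<1/L$. By Lemma~\ref{lem:B}, used with $n=d$ and then with $n=m$, the polynomial $Q=B_mB_dP$ has no zero in $|s|<1/(16L)$. Its degree is at most $d$ and $Q(0)=1$, so $Q(s)=\prod_{j=1}^d(1-\zeta_js)$ with $|\zeta_j|\leq16L$. Definition~\ref{def:finite} then gives $\kappa^{(d)}_k=\frac1d\sum_{j=1}^d\zeta_j^k$.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:B} is Szeg\H{o}'s composition theorem \cite{Sz1} with a truncated exponential as one of the two factors. Proposition~\ref{prop:bound} takes over the role of the tail estimate \cite[Lemma~6.2]{G}. Working with zeros takes care of the cancellation in the expansion of $\log Q$. That cancellation is substantial: the coefficient of $s^k$ contains the term $-p_1^k/k$, and $p_1=\sum_jr_j$ is typically of order $d$.
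\end{rmk}

\section{From the finite equation to the free equation: convergence}\label{sec:convergence}

\begin{thm}[Convergence of the rectangular finite $R$-transform]\label{thm:main}
Fix $L>0$ and let $d$ tend to infinity through any infinite set of positive integers. For each $d$, let $m=m(d)\geq d$ be an integer and let $p=p^{(d)}$ be a monic polynomial of degree $d$ with all roots in $[0,L]$. Suppose that $d/m\to\lambda$ and that $\mu_{\Sym p}\to\mu$ weakly. Then
\[
\RR^{d,d/m}_{\Sym p}(s)\xrightarrow{d\to\infty}\RR^\lambda_\mu(s)
\]
coefficientwise, and uniformly on compact subsets of the complex disc $|s|<1/(16L)$.
\end{thm}

\begin{proof}
Write $\RR^\lambda_\mu(s)=\sum_{k\geq1}\kappa_ks^k$ and $H=H^\lambda_\mu$. Let $M_d$, $\theta_d$ and $\DD_d$ be the objects of Section~\ref{sec:equation} in degree $d$, formed with the ratio $d/m$. We denote by $[s^n]f$ the coefficient of $s^n$ in $f$.

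\emph{Coefficientwise convergence.} In this step, limits of series are taken coefficientwise. All the measures are supported in $[-\sqrt L,\sqrt L]$, so $M_d\to M_\mu$. If $f_d\to f$, then $\theta_df_d\to0$, because $[s^n]\theta_df_d=-\frac nd[s^n]f_d$. Applying the factors of $\DD_d$ one after the other, we find $\DD_d\{f_d\}\to Hf$. Hence
\[
\DD_d^k\{1\}\longrightarrow H^k\qquad\text{for every fixed }k.
\]
Both $\DD_d^k\{1\}$ and $H^k$ are divisible by $s^k$, and $[s^k]H^k=1$. For $d\geq n$, the coefficients of $s^n$ in \eqref{eq:finite} and \eqref{eq:free} therefore give
\begin{align*}
\kappa^{(d)}_n\,[s^n]\DD_d^n\{1\}&=[s^n]M_d-\sum_{k=1}^{n-1}\kappa^{(d)}_k\,[s^n]\DD_d^k\{1\},\\
\kappa_n&=[s^n]M_\mu-\sum_{k=1}^{n-1}\kappa_k\,[s^n]H^k .
\end{align*}
Since $[s^n]\DD_d^n\{1\}\to1$, induction on $n$ shows that $\kappa^{(d)}_n\to\kappa_n$ for every $n\geq1$.

\emph{Uniform convergence.} Put $\kappa^{(d)}_k=0$ for $k>d$. By Proposition~\ref{prop:bound}, $|\kappa^{(d)}_k|\leq(16L)^k$ for all $k$ and $d$, and so $|\kappa_k|\leq(16L)^k$ as well. In particular the series $\RR^\lambda_\mu$ converges for $|s|<1/(16L)$. For $0<\rho<1/(16L)$,
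\[
\sup_{|s|\leq\rho}\big|\RR^{d,d/m}_{\Sym p}(s)-\RR^\lambda_\mu(s)\big|\leq\sum_{k\geq1}|\kappa^{(d)}_k-\kappa_k|\,\rho^k .
\]
The $k$th term tends to zero and is at most $2(16L\rho)^k$, so the sum tends to zero by dominated convergence.
\end{proof}

\end{document}
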